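\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathbf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bridgeland and Gieseker moduli stacks]
{Bridgeland moduli stacks which are Gieseker moduli stacks}
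\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complex abelian or $K3$ surface of Picard number $\rho$, we determine all Bridgeland stability conditions, general or not, for which a Fourier-Mukai transform turns the moduli stack into a stack of Gieseker semi-stable sheaves. This happens exactly when the stable factors span a space of dimension at most $\rho$, and then an autoequivalence suffices. For a general stability condition the polarization can be prescribed. If $\rho\ge 3$, a Mukai vector of positive square and large rank can be kept instead, up to the Weyl group.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $X$ is a complex projective surface, either abelian or $K3$, with Picard number $\rho$ and bounded derived category $\D(X)$. Its algebraic Mukai lattice $\Lambda$ has signature $(2,\rho)$. We write $\Stab(X)$ for the space of all stability conditions $\sigma=(Z_\sigma,P_\sigma)$ having the support property with respect to $\Lambda$.

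For $v\in\Lambda$ we choose a phase $\phi$ of $Z_\sigma(v)$, and let $\M_\sigma(v)$ be the moduli stack of objects of $P_\sigma(\phi)$ with Mukai vector $v$. We always assume that $v\neq0$ and that this stack is not empty. Let
$$
N_\sigma(v)\subset\Lambda_\Q
$$
be the span of the Mukai vectors of the stable factors of all members of $\M_\sigma(v)$. These factors have the same phase, so $1\le\dim N_\sigma(v)\le\rho+1$. We call $\sigma$ \emph{general} for $v$ if the dimension is $1$. This is the case off the walls. At a generic point of a wall the dimension is $2$.

For an ample divisor $H$ and $\gamma\in\NS(X)_\Q$, let $\M_H^\gamma(u)^{ss}$ be the stack of sheaves with Mukai vector $u$ which are Gieseker semi-stable for the polynomial $\chi(E(-\gamma+nH))$, as in \cite{MW}. These are ordinary coherent sheaves. We drop $\gamma$ when it is $0$.

Minamide, Yanagida and Yoshioka \cite{MYY} treated abelian surfaces, and $K3$ surfaces with $\rho=1$. For a general $\sigma_{(\beta,\omega)}$ they identified the moduli stack with a stack of Gieseker semi-stable twisted sheaves on a Fourier-Mukai partner. Bayer and Macr\`\i\ \cite{BM1} extended this to general stability conditions in Bridgeland's component on every $K3$ surface. Nuer, Tajakka and Tirabassi \cite[Thm.~A]{NTT} reached the generic point of a wall, where they describe the stack by slope stability on a twisted partner. Projectivity of the moduli space is now known without genericity \cite[Cor.~2.5]{NTT}. Our main result settles the comparison with Gieseker stability for every $\sigma$ and every $v$.

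\begin{thm}[Theorem \ref{thm:main}]\label{intro:A}
For $\sigma\in\Stab(X)$ and $v\in\Lambda$, the following are equivalent.
\begin{itemize}
\item[(1)] $\dim N_\sigma(v)\le\rho$.
\item[(2)] An autoequivalence $\Phi$ of $\D(X)$ induces an isomorphism $\M_\sigma(v)\cong\M_H^\gamma(u)^{ss}$ for some $H$, $\gamma$ and $u$.
\item[(3)] There are a smooth projective twisted surface $(Y,\alpha)$, a Gieseker stability on it, and an equivalence $\D(X)\to\D^\alpha(Y)$ which sends every member of $\M_\sigma(v)$ to a semi-stable twisted sheaf.
\end{itemize}
In this case $\Phi$ and $H$ can be chosen so that, for every $\tau$ near $\sigma$, $\Phi$ induces $\M_\tau(v)\cong\M_H^{\gamma(\tau)}(u)^{ss}$ for some $\gamma(\tau)\in\NS(X)_\Q$.
\end{thm}

Thus the whole wall-crossing around such a $\sigma$ is a variation of Gieseker stability on $X$ itself. The one excluded value $\dim N_\sigma(v)=\rho+1$ occurs on every $X$. On every $K3$ surface it gives stacks which are not even abstractly isomorphic to a Gieseker stack of torsion free twisted sheaves on an abelian or $K3$ surface (Theorem \ref{thm:abstract}).

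For a general $\sigma$ we can control either the polarization or the Mukai vector. Let $W$ be the Weyl group of $X$. It is trivial unless $X$ is a $K3$ surface containing a $(-2)$-curve.

\begin{thm}[Theorems \ref{thm:H} and \ref{thm:v}]\label{intro:B}
Let $\sigma\in\Stab(X)$ be general for $v$.
\begin{itemize}
\item[(1)] For every ample divisor $H$, some autoequivalence of $\D(X)$ induces an isomorphism $\M_\sigma(v)\cong\M_H(u)^{ss}$.
\item[(2)] Suppose that $\rho\ge3$, that $\la v^2\ra>0$, and that $\rk v$ exceeds a constant depending only on $X$ and $\la v^2\ra$. Then some autoequivalence induces $\M_\sigma(v)\cong\M_H(gv)^{ss}$ for an ample divisor $H$ and an element $g\in W$.
\end{itemize}
\end{thm}

As in \cite{MYY} and \cite{BM1}, we deform $\sigma$ until an isotropic vector $w$ has the phase of $v$. The idea of doing so along a wall, with a sign condition on $(-2)$-vectors, is in \cite{NTT}. The main new step is to find $w$ in the orbit of the point class, at an arbitrary intersection of walls, while controlling the $(-2)$-vectors that $w$ creates (Proposition \ref{prop:wall}). Theorem \ref{intro:B} (2) also uses a density theorem of Amerik and Verbitsky \cite{AV}. We work only over $\C$, whereas \cite{MYY} allows other fields.

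\section{Preliminaries}

\subsection{The Mukai lattice}

We write elements of $\Lambda=\Z\oplus\NS(X)\oplus\Z\varrho_X$ as triples, with the pairing
$$
\la(r,c,a),(r',c',a')\ra=(c,c')-ra'-r'a .
$$
Thus $\rk x=-\la x,\varrho_X\ra$. Orthogonal complements are taken in $\Lambda_\R$. Put $\Delta:=\{\delta\in\Lambda\mid\la\delta^2\ra=-2\}$ for a $K3$ surface, and $\Delta:=\emptyset$ for an abelian surface. The group $W$ is generated by the reflections $x\mapsto x+\la x,\delta\ra\delta$ with $\delta\in\Delta\cap\NS(X)$. A class in the positive cone of $\NS(X)_\R$ which is orthogonal to no such $\delta$ has an ample $W$-translate.

Let $u=(r,c,a)$ with $r>0$. We write $\M_H(u)^{\mu ss}$ for the stack of $\mu$-semi-stable torsion free sheaves with Mukai vector $u$, and we set
\begin{equation}\label{eq:f}
f_\gamma(r',c',a'):=a'-\frac{r'}{r}a-\Bigl(\gamma,\,c'-\frac{r'}{r}c\Bigr).
\end{equation}
By Riemann-Roch, $E\in\M_H^\gamma(u)^{ss}$ if and only if $E\in\M_H(u)^{\mu ss}$ and $f_\gamma(v(F))\le0$ for all saturated subsheaves $F\subset E$ of the same slope.

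\subsection{Stability conditions and autoequivalences.}

Write $Z_\sigma=\la\Omega_\sigma,\cdot\ra$. Among the vectors of $\Lambda_\C$ whose real and imaginary parts span a positive definite plane, let $\mathcal P^+$ be the connected component containing $e^{\sqrt{-1}\omega}$ for $\omega$ ample. Let $\mathcal P_0^+\subset\mathcal P^+$ consist of the vectors orthogonal to no $\delta\in\Delta$. Let $\Stab^\dagger(X)$ be Bridgeland's component, and let $\Gamma\subset O(\Lambda)$ be the image of the group of autoequivalences preserving it. The shift gives $-1\in\Gamma$. We use the following known results.

\begin{itemize}
\item[(F1)] The map $\Stab^\dagger(X)\to\mathcal P_0^+$, $\sigma\mapsto\Omega_\sigma$, is a covering. Two points of a fiber differ by an autoequivalence acting trivially on $\Lambda$ \cite[Thms.~1.1, 15.2]{Br}.

\item[(F2)] For $\beta,\omega\in\NS(X)_\R$ with $\omega$ ample and $(\omega^2)>2$, there is $\sigma_{(\beta,\omega)}\in\Stab^\dagger(X)$ over $e^{\beta+\sqrt{-1}\omega}$, continuous in $(\beta,\omega)$. The skyscraper sheaves $\C_x$ are stable of phase $1$. For rational $(\beta,\omega)$, the category $P(1)$ consists of the complexes $E$ in degrees $-1,0$ such that $H^0(E)$ has finite length and $H^{-1}(E)$ is zero or a torsion free $\mu_\omega$-semi-stable sheaf of slope $(\beta,\omega)$ \cite[\S\S\,6, 10, 11, 15]{Br}.

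\item[(F3)] $\Gamma$ has finite index in $O(\Lambda)$ and contains the reflections in all $\delta\in\Delta$. For a $K3$ surface this holds because every orientation preserving Hodge isometry of $H^*(X,\Z)$ lifts to an autoequivalence preserving $\Stab^\dagger(X)$ (\cite{Ha}, \cite[Thm.~2.12]{BM2}). For an abelian surface see Lemma \ref{lem:index}.

\item[(F4)] Every point of $\Stab(X)$ is carried into $\Stab^\dagger(X)$ by an autoequivalence acting trivially on $\Lambda$. For a $K3$ surface this is a theorem of Ouchi \cite[Thm.~1.3]{Ou}. For an abelian surface $\Stab(X)=\Stab^\dagger(X)$ \cite[Thm.~3.15]{HMS}.
\end{itemize}

The only role of (F4) is to extend our statements from $\Stab^\dagger(X)$ to $\Stab(X)$.

All our stacks are open and of finite type in the stack of complexes without negative self-extensions (\cite{To}, \cite[Cor.~2.5]{NTT}). Hence an equivalence which matches their $\C$-points induces an isomorphism of stacks. We express this by $\Phi(\M)=\M'$.

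\subsection{Deformations which preserve the moduli stack.}

Let $E\in\M_\sigma(v)$. An exact triangle $F\to E\to G$ is a short exact sequence in $P_\sigma(\phi)$ if and only if $F\oplus G\in\M_\sigma(v)$. Thus the Mukai vectors of subobjects of members of $\M_\sigma(v)$ are exactly those of direct summands of members. They span $N_\sigma(v)$, and by the support property they are finite in number. In particular $N_\sigma(v)$ depends only on the set of objects $\M_\sigma(v)$.

The next lemma is standard (cf.\ \cite[\S\,9]{Br}, \cite[Lem.~1.8]{NTT}). The phase of $v$ is chosen continuously in $\tau$.

\begin{lem}\label{lem:local}
For all $\tau$ in a neighborhood of $\sigma$, an object $E$ belongs to $\M_\tau(v)$ if and only if $E\in\M_\sigma(v)$ and $\Imag(Z_\tau(F)/Z_\tau(v))\le0$ for every subobject $F$ of $E$ in $P_\sigma(\phi)$.
\end{lem}

\begin{proof}
We may assume that $\phi=0$ and $Z_\sigma(v)=1$. By the support property there is $0<\epsilon<1/8$ such that no $\sigma$-semi-stable object with $|Z_\sigma|\le2$ has phase in $(-2\epsilon,2\epsilon)\setminus\{0\}$. If $G\in P_\sigma((-2\epsilon,2\epsilon))$ and $v(G)=v$, then the Harder-Narasimhan factors of $G$ satisfy $|Z_\sigma|\le\sqrt2$. Hence $G\in P_\sigma(0)$.

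Take $\tau$ so close to $\sigma$ that the phase of $v$ and the extreme phases of all objects change by less than $\epsilon$. Then $\M_\tau(v)\subset\M_\sigma(v)$. For $E\in\M_\sigma(v)$, apply the first paragraph to the direct sum of the $\tau$-Harder-Narasimhan factors of $E$. It shows that this filtration is a filtration in $P_\sigma(0)$. So if $E$ is not $\tau$-semi-stable, its first step violates the inequality. Conversely, an exact sequence in $P_\sigma(0)$ is exact in the heart $P_\tau((-\frac12,\frac12])$, so $\tau$-semi-stability implies the inequality.
\end{proof}

\begin{defn}
A pair $(\sigma,v)$ is \emph{normalized} if $\sigma\in\Stab^\dagger(X)$, $\phi=1$, and $\Omega_\sigma=-\eta+\sqrt{-1}\xi$ with $\la\xi,\eta\ra=0$.
\end{defn}

By (F4) and the action of $\widetilde{GL}{}_2^+(\R)$, we can normalize any pair. For a normalized pair, $\xi^\perp$ has signature $(1,\rho)$ and contains $N_\sigma(v)$, and we have $\la\eta^2\ra>0$ and $\la\eta,v\ra>0$. Multiplying $\xi$ and $\eta$ by positive numbers does not change $P_\sigma(1)$. To \emph{apply} $g\in\Gamma$ means to apply an autoequivalence which preserves $\Stab^\dagger(X)$ and lifts $g$. This replaces $v,\xi,\eta,N_\sigma(v)$ by their images under $g$.

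\begin{cor}\label{cor:deform}
Let $(\sigma,v)$ be normalized.
\begin{enumerate}
\item[(1)] Let $\tau$ be close to $\sigma$, with $\Imag\Omega_\tau\perp N_\sigma(v)$. Then $\M_\tau(v)=\M_\sigma(v)$.
\item[(2)] Let $\sigma_t$ be a path starting at $\sigma$ and lying over $-\eta_t+\sqrt{-1}\xi_t$, where $\xi_t$ is orthogonal to $\eta_t$ and $v$. Suppose that $\xi_t$ is constant, or that $N_{\sigma_t}(v)\subset\Q v$ for all $t$. Then $\M_{\sigma_t}(v)$, taken in phase $1$, is independent of $t$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Lemma \ref{lem:local}. For (2), fix $E$ with $v(E)=v$. The set of $t$ with $E\in P_{\sigma_t}(1)$ is closed by continuity of the extreme phases, and it is open by (1).
\end{proof}

\section{Comparison with $\mu$-semi-stability.}

The goal of this section is Theorem \ref{thm:mu}. In \S\,\ref{sub:adm} we reduce it to a question about the orbit $\Gamma\varrho_X$, which is answered in \S\,\ref{sub:dense} and \S\,\ref{sub:exist}.

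\subsection{Admissible isotropic vectors.}\label{sub:adm}

\begin{defn}
A vector $w\in\Gamma\varrho_X$ is \emph{admissible} for a normalized pair if $\la\xi,w\ra=0$, $\la\eta,w\ra>0$, and no $\delta\in\Delta\cap\xi^\perp$ satisfies
\begin{equation}\label{eq:bad}
\la\delta,\eta\ra>0\ge\la\delta,w\ra .
\end{equation}
\end{defn}

Since $\Omega_\sigma\in\mathcal P_0^+$, we have $\la\delta,\eta\ra\ne0$ for all $\delta\in\Delta\cap\xi^\perp$.

\begin{lem}\label{lem:orient}
Let $(\sigma,v)$ be normalized with $\xi=(0,h,s)$, and put $c:=\la\eta,\varrho_X\ra$. Then $c>0$ if and only if $h$ lies in the positive cone. In that case
\begin{equation}\label{eq:exp}
-\eta/c+\sqrt{-1}\lambda\xi=e^{\beta+\sqrt{-1}\omega},\qquad \omega=\lambda h,\quad(\omega^2)=\la\eta^2\ra/c^2,
\end{equation}
for some $\lambda>0$ and $\beta\in\NS(X)_\R$.
\end{lem}

\begin{proof}
The space $\{\xi,\eta\}^\perp$ is negative definite, so $c\ne0$. Write $-\eta/c=(1,\beta,a)$. Orthogonality to $\xi$ gives $s=(\beta,h)$. Choose $\lambda$ of the same sign as $c$ with $\lambda^2(h^2)=\la\eta^2\ra/c^2$. Then \eqref{eq:exp} holds. This vector lies in $\mathcal P^+$ because $\lambda/c>0$. Therefore $\lambda h$ lies in the positive cone.
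\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\varrho_X$ is admissible for a normalized pair $(\sigma,v)$.
\begin{enumerate}
\item[(1)] If $\varrho_X\notin N_\sigma(v)$, there are $g\in W$, an ample divisor $H$ and an autoequivalence $\Phi$ acting on $\Lambda$ as $-g$, such that $u:=-gv$ has positive rank and $\Phi(\M_\sigma(v))=\M_H(u)^{\mu ss}$. All members of this stack are locally free. If $\xi\in H_0+\Q\varrho_X$ for an ample divisor $H_0$, we can take $H=H_0$.
\item[(2)] If $v\in\Q\varrho_X$, an autoequivalence takes $\M_\sigma(v)$ to the stack of $0$-dimensional sheaves with Mukai vector $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\xi=(0,h,s)$. By Lemma \ref{lem:orient}, $h$ is in the positive cone. If $h$ were orthogonal to some $\delta\in\Delta\cap\NS(X)$, then $\delta$ or $-\delta$ would satisfy \eqref{eq:bad}. So after applying some $g\in W$ we may assume that $h$ is ample. If $h=H_0$ we take $g=1$. Put $N:=N_\sigma(v)$.

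For $t\ge0$ put $\eta_t:=\eta+t\varrho_X$. Then $\eta_t\perp\xi$ and $\la\eta_t^2\ra=\la\eta^2\ra+2tc$, where $c=\la\eta_t,\varrho_X\ra>0$ is constant. By admissibility, no $\delta\in\Delta$ is orthogonal to both $\xi$ and $\eta_t$. Thus $-\eta_t+\sqrt{-1}\xi$ is a path in $\mathcal P_0^+$. Its lift does not change $\M_\sigma(v)$, by Corollary \ref{cor:deform} (2). For large $t$, the class $\omega$ in \eqref{eq:exp} satisfies $(\omega^2)>2$. After rescaling, (F1) gives an autoequivalence, trivial on $\Lambda$, which reduces us to $\sigma=\sigma_{(\beta,\omega)}$.

The subspace $N^\perp\cap\varrho_X^\perp$ is defined over $\Q$. Choose in it a rational vector $(0,\omega',s')$ near $\lambda\xi$, and choose a rational $\beta'$ near $\beta$ with $(\beta',\omega')=s'$. If $\xi\in H_0+\Q\varrho_X$, we choose a rational multiple of $\xi$. By Corollary \ref{cor:deform} (1) we may replace $(\beta,\omega)$ by $(\beta',\omega')$. Now (F2) describes $\M_\sigma(v)$, and (2) follows.

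Suppose that $\varrho_X\notin N$, and let $E\in\M_\sigma(v)$. No $\C_x$ is a stable factor of $E$, so $\Hom(E,\C_x)=\Hom(\C_x,E)=0$ for all $x$. The first vanishing gives $E=F[1]$ with $F$ a $\mu$-semi-stable torsion free sheaf. The second shows that $F$ is locally free. Conversely, $F[1]\in\M_\sigma(v)$ for every $F\in\M_{\omega'}(-v)^{\mu ss}$. Composing with $[-1]$ proves (1).
\end{proof}

\subsection{Two density lemmas.}\label{sub:dense}

The isotropic lines of $\Lambda_\R$ form a smooth quadric of dimension $\rho$ with a rational point. So the rational isotropic lines outside any finite union of proper subspaces are dense in it.

For an isotropic $e\in\Lambda_\Q$ and $D\in\Lambda_\Q\cap e^\perp$, the Eichler transvections
$$
T_k(x):=x+k\la x,e\ra D-k\la x,D\ra e-\frac{k^2}{2}\la D^2\ra\la x,e\ra e
$$
form a one-parameter group of isometries. By (F3), $T_k\in\Gamma$ for all sufficiently divisible integers $k$. If $\la D^2\ra\la x,e\ra\ne0$, the line $\R T_k(x)$ tends to $\R e$ as $k\to\infty$. In particular the lines spanned by $\Gamma\varrho_X$ are dense in the quadric. (A density statement of this kind is used for bielliptic surfaces in \cite{NTT}.) We need two refinements.

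\begin{lem}\label{lem:denseH}
Let $0\ne v\in\Lambda$ and let $H$ be ample. Then $v^\perp\cap\Gamma(H+\Q\varrho_X)$ is dense in $\{\xi\in v^\perp\mid\la\xi^2\ra=(H^2)\}$.
\end{lem}

\begin{proof}
Given $\xi$, choose an isotropic $e\in\xi^\perp$ with $\la e,v\ra\ne0$. Since $e$ and $v$ are linearly independent, we may move $e$ and $\xi$ slightly and assume that $e$ is rational and $c:=\la e,\varrho_X\ra\ne0$. Put $K:=\{e,\varrho_X\}^\perp$, and let $h$ be the vector of $H+\Q\varrho_X$ lying in $K$. Write $\xi=\xi_0+be$ with $\xi_0\in K$. Then $\la\xi_0^2\ra=\la h^2\ra$ and $b=-\la\xi_0,v\ra/\la e,v\ra$.

One of the vectors $h\pm\xi_0$ is not isotropic. As $-1\in\Gamma$, we may replace $\xi$ by $-\xi$ and assume that $h-\xi_0$ is not. The reflection in $h-\xi_0$ sends $h$ to $\xi_0$. Let $D\in K$ be rational and close to $h-\xi_0$. Then $h':=h-2\la h,D\ra D/\la D^2\ra$ is close to $\xi_0$. As $k\to\infty$,
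$$
x_k:=T_k\Bigl(h-\frac{2\la h,D\ra}{kc\la D^2\ra}\varrho_X\Bigr)
=h'-\frac{2\la h,D\ra}{kc\la D^2\ra}\varrho_X\to h',
\qquad
y_k:=\frac{-2\,T_k(\varrho_X)}{k^2c\la D^2\ra}\to e .
$$
The vector $x_k-\frac{\la x_k,v\ra}{\la y_k,v\ra}y_k$ belongs to $v^\perp\cap T_k(H+\Q\varrho_X)$. It tends to $h'-\frac{\la h',v\ra}{\la e,v\ra}e$, which is as close to $\xi$ as we wish.
\end{proof}

\begin{lem}\label{lem:denseN}
Let $N\subset\Lambda_\Q$ be a subspace of dimension at most $\rho$ which is not totally isotropic. There is an integer $m>0$ such that the vectors $w\in\Gamma\varrho_X\setminus N$ with
\begin{equation}\label{eq:index}
\Lambda\cap(N+\Q w)\subset N+\tfrac1m\Z w
\end{equation}
span a dense set of isotropic lines.
\end{lem}

\begin{proof}
A bar denotes the image in the free abelian group $\bar\Lambda:=\Lambda/(\Lambda\cap N)$ or in $\bar\Lambda_\Q$. The \emph{content} of a non-zero element of $\bar\Lambda$ is the largest integer dividing it. Condition \eqref{eq:index} says that the content of $\bar w$ divides $m$. Fix $w_1\in\Gamma\varrho_X\setminus N$ and let $m$ be the content of $\bar w_1$. Fix also $y\in N$ with $\la y^2\ra\ne0$.

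Let $e$ be a rational isotropic vector such that
$$
e\notin N+\Q w_1,\qquad c:=\la e,w_1\ra\ne0,\qquad
\bigl\la e,\la y^2\ra w_1-2\la y,w_1\ra y\bigr\ra\ne0 .
$$
These conditions exclude three proper subspaces, so it suffices to approximate $\R e$. Let $D=y+aw_1+be$ be the orthogonal projection of $y$ to $\{e,w_1\}^\perp$. Then $\la y^2\ra=\la D^2\ra+2abc$, and the third condition says that $\la D^2\ra\ne0$. Hence the line spanned by
$$
w(k):=T_k(w_1)=w_1+kcD-\tfrac12k^2c\la D^2\ra e
$$
tends to $\R e$. We have
$$
\overline{w(k)}=(1+kca)\,\bar w_1+kc\bigl(b-\tfrac12k\la D^2\ra\bigr)\,\bar e .
$$
The second coefficient vanishes only at $k=0$ and $k=2b/\la D^2\ra$. There the first takes the non-zero values $1$ and $\la y^2\ra/\la D^2\ra$. Since $\bar w_1$ and $\bar e$ are independent, the coordinates $p_i(k)\in\Q[k]$ of $\overline{w(k)}$ in a basis of $\bar\Lambda$ have no common complex zero. So $\sum_iA_ip_i=R$ for some $A_i\in\Z[k]$ and some integer $R>0$.

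For sufficiently divisible $k$ we have $w(k)\in\Gamma\varrho_X$ and $w(k)\equiv w_1\pmod{R\Lambda}$. The content of $\overline{w(k)}$ divides $R$, so by the congruence it divides $m$.
\end{proof}

\subsection{Existence of admissible vectors.}\label{sub:exist}

\begin{prop}\label{prop:general}
Let $(\sigma,v)$ be normalized with $\sigma$ general, and let $H$ be ample. By deformations preserving the moduli stack and by applying elements of $\Gamma$, we can arrange that $\xi\in H+\Q\varrho_X$ and that $\varrho_X$ is admissible.
\end{prop}

\begin{proof}
Rescale so that $\la\xi^2\ra=(H^2)$. By Corollary \ref{cor:deform} (1) and Lemma \ref{lem:denseH}, we may assume that $\xi\in H+\Q\varrho_X$ and that $\eta$ is rational. Let $W_\xi\subset\Gamma$ be generated by the reflections in $\Delta\cap\xi^\perp$. It fixes $\xi$. By Lemma \ref{lem:orient} the numbers $\la g\eta,\varrho_X\ra$, $g\in W_\xi$, are positive, and they have bounded denominators. Apply an element $g$ for which this number is minimal.

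Suppose that $\delta\in\Delta\cap\xi^\perp$ satisfies \eqref{eq:bad} with $w=\varrho_X$. As $H$ is ample, $\la\delta,\varrho_X\ra\ne0$. The reflection in $\delta$ then changes $\la\eta,\varrho_X\ra$ by $\la\delta,\eta\ra\la\delta,\varrho_X\ra<0$. This contradicts minimality.
\end{proof}

On a wall such reflections could move the isotropic vector into $N_\sigma(v)$, so we argue differently.

\begin{prop}\label{prop:wall}
Let $(\sigma,v)$ be normalized, and suppose that $N:=N_\sigma(v)$ satisfies $2\le\dim N\le\rho$. Arbitrarily close to $\sigma$ there is a normalized pair $(\tau,v)$ with $\M_\tau(v)=\M_\sigma(v)$ which has an admissible vector $w\notin N$.
\end{prop}

\begin{proof}
Moving $\eta$ slightly in $\xi^\perp$, we may assume that $\la\eta,x\ra\ne0$ for each of the countably many $x\in N\setminus\{0\}$.

Since $\dim N^\perp\ge2$, there is $0\ne y\in N^\perp\cap\xi^\perp$. The component of the positive cone of $\xi^\perp$ containing $\eta$ contains no line. So $\eta+\R y$ meets its boundary at an isotropic vector $e$, and
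\begin{equation}\label{eq:e}
\la e,x\ra=\la\eta,x\ra\qquad(x\in N_\R).
\end{equation}
Taking $x=v$ gives $e\ne0$, hence $\la e,\eta\ra>0$. As $\la e^2\ra=0$, \eqref{eq:e} shows that $e\notin N_\R$.

The subspace $N$ is not totally isotropic, because $\dim N\geq2$ and $\xi^\perp$ has signature $(1,\rho)$. By Lemma \ref{lem:denseN} there are $w_k\in\Gamma\varrho_X\setminus N$ satisfying \eqref{eq:index}, and real numbers $R_k\to+\infty$, with $e_k:=w_k/R_k\to e$. Since $e\notin N_\R$, we can choose $\xi_k\in(N+\Q w_k)^\perp$ with $\xi_k\to\xi$. We take $\xi_k$ very general in this subspace, so that
$$
\Lambda_\Q\cap\xi_k^\perp=N+\Q w_k .
$$
Let $\eta_k$ be the orthogonal projection of $\eta$ to $\xi_k^\perp$, and let $\tau_k\to\sigma$ lie over $-\eta_k+\sqrt{-1}\xi_k$. For large $k$ we have $\la\eta_k,w_k\ra>0$, and $\M_{\tau_k}(v)=\M_\sigma(v)$ by Corollary \ref{cor:deform} (1).

Suppose that $w_k$ fails to be admissible for infinitely many $k$. For these $k$, \eqref{eq:index} gives
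$$
\delta_k=n_k+t_kR_ke_k\in\Delta,\qquad t_k\in\tfrac1m\Z,\quad n_k\in N\cap\tfrac1m\Lambda,
$$
with $\la\delta_k,\eta_k\ra>0\ge\la\delta_k,e_k\ra$. Thus
\begin{equation}\label{eq:three}
t_kR_k>-\frac{\la n_k,\eta_k\ra}{\la e_k,\eta_k\ra},\qquad
\la n_k,e_k\ra\le0,\qquad
\la n_k^2\ra+2t_kR_k\la n_k,e_k\ra=-2 .
\end{equation}
These three relations imply $q_k(n_k)\le2$, where
$$
q_k(x):=-\la x^2\ra+2\frac{\la x,\eta_k\ra\la x,e_k\ra}{\la e_k,\eta_k\ra}.
$$
On $N_\R$ the forms $q_k$ converge to $q(x)=-\la x'^2\ra$, where $x':=x-\frac{\la x,\eta\ra}{\la e,\eta\ra}e$. The vector $x'$ lies in the negative definite space $\{\xi,\eta\}^\perp$. It is non-zero for $x\ne0$, because $e\notin N_\R$. So $q$ is positive definite, and the $n_k$ are bounded.

Passing to a subsequence, we may assume that $n_k=n$ is constant. Since $\la\delta_k^2\ra=-2$, we have $n\ne0$, so $\la n,\eta\ra\ne0$. By \eqref{eq:e} and \eqref{eq:three},
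$$
\la n,\eta\ra=\la n,e\ra<0 .
$$
The equality in \eqref{eq:three} now shows that $t_kR_k$ is bounded. As $R_k\to\infty$ and $t_k\in\frac1m\Z$, we get $t_k=0$ for large $k$. Then $\la n,\eta_k\ra>0$ for large $k$, which contradicts $\la n,\eta\ra<0$.
\end{proof}

\begin{thm}\label{thm:mu}
Let $\sigma\in\Stab(X)$ and $\dim N_\sigma(v)\le\rho$. If $\sigma$ is general, assume that $\la v^2\ra\ne0$. Then there are an autoequivalence $\Phi$ and an ample divisor $H$ such that $u:=\Phi(v)$ has positive rank,
\begin{equation}\label{eq:mu}
\Phi(\M_\sigma(v))=\M_H(u)^{\mu ss},\qquad\varrho_X\notin\Phi(N_\sigma(v)),
\end{equation}
and all these sheaves are locally free. If $\sigma$ is general, $H$ can be any ample divisor.
\end{thm}

\begin{proof}
Normalize the pair. If $\sigma$ is general, use Proposition \ref{prop:general}, and note that $\varrho_X\notin\Q v$. Otherwise use Proposition \ref{prop:wall} and apply an element of $\Gamma$ sending $w$ to $\varrho_X$. In both cases Proposition \ref{prop:key} (1) gives the result.
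\end{proof}

\section{Comparison with Gieseker semi-stability.}

We first choose $\gamma$ and describe the obstruction. The main theorem then follows in \S\,\ref{sub:main}.

\subsection{Hilbert polynomials of direct summands.}

\begin{lem}\label{lem:twist}
Assume \eqref{eq:mu}. For every $\tau$ in a neighborhood of $\sigma$, including $\sigma$ itself, there is $\gamma\in\NS(X)_\Q$ with $\Phi(\M_\tau(v))=\M_H^\gamma(u)^{ss}$. If $\sigma$ is general, every $\gamma$ has this property.
\end{lem}

\begin{proof}
Transporting $\sigma$ and $\tau$ by $\Phi$, we may assume that $\Phi$ is the identity. Write $u=(r,c,a)$ and $N:=N_\sigma(u)$. Let $E\in\M_\sigma(u)$. Its subobjects in $P_\sigma(\phi)$ are given by the triangles $F\to E\to G$ with $F\oplus G\in\M_H(u)^{\mu ss}$. So the non-zero ones are the saturated subsheaves of the same slope.

The map $(r',c',a')\mapsto c'-\frac{r'}{r}c$ has kernel $\Q u+\Q\varrho_X$. As $\varrho_X\notin N$, it is injective on $N/\Q u$. By \eqref{eq:f}, every rational linear form on $N/\Q u$ is therefore of the form $f_\gamma$.

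Only finitely many vectors $v(F)$ occur as $E$ and $F$ vary. The real linear forms on $N/\Q u$ which have the same signs ($+$, $0$ or $-$) on them as $\Imag(Z_\tau(\cdot)/Z_\tau(u))$ form a non-empty open subset of a rational subspace. Choose $f_\gamma$ among these forms and apply Lemma \ref{lem:local}. If $N=\Q u$, there is no condition on $\gamma$.
\end{proof}

On a twisted surface $(Y,\alpha)$, a Gieseker stability is defined by the polynomial $\chi(G,E(nH))$, where $H$ is ample and $G$ is a non-zero locally free $\alpha$-twisted sheaf.

\begin{lem}\label{lem:obstruction}
Consider Gieseker semi-stable $\alpha$-twisted sheaves on $Y$ of a fixed numerical class. The classes of their direct summands span a subspace of codimension at least $2$ in $K_{\mathrm{num}}(Y,\alpha)_\Q$.
\end{lem}

\begin{proof}
There are twisted sheaves of dimension $0$, $1$ and $2$. So the Hilbert polynomial maps $K_{\mathrm{num}}(Y,\alpha)_\Q$ onto the $3$-dimensional space of polynomials of degree at most $2$. The Hilbert polynomial of a direct summand of a semi-stable sheaf is proportional to that of the sheaf. Hence our subspace maps into a line.
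\end{proof}

\subsection{The main theorems.}\label{sub:main}

\begin{thm}\label{thm:H}
Let $\sigma\in\Stab(X)$ be general for $v$, and let $H$ be any ample divisor. There is an autoequivalence $\Phi$ with $\Phi(\M_\sigma(v))=\M_H(\Phi(v))^{ss}$. If $\la v^2\ra\ne0$, it can be chosen so that all these sheaves are locally free.
\end{thm}

\begin{proof}
Normalize the pair and use Proposition \ref{prop:general}. If now $v\notin\Q\varrho_X$, apply Proposition \ref{prop:key} (1) and Lemma \ref{lem:twist}. Otherwise $\la v^2\ra=0$, and we apply Proposition \ref{prop:key} (2), since every $0$-dimensional sheaf is semi-stable.
\end{proof}

\begin{thm}\label{thm:main}
Conditions (1), (2) and (3) of Theorem \ref{intro:A} are equivalent. When they hold, there are $\Phi$ and $H$ such that every $\tau$ near $\sigma$ satisfies $\Phi(\M_\tau(v))=\M_H^{\gamma(\tau)}(\Phi(v))^{ss}$ for some $\gamma(\tau)\in\NS(X)_\Q$.
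\end{thm}

\begin{proof}
Assume (1). If $\sigma$ is general, then $\M_\tau(v)=\M_\sigma(v)$ for $\tau$ near $\sigma$, and we use Theorem \ref{thm:H}. Otherwise we use Theorem \ref{thm:mu} and Lemma \ref{lem:twist}. This proves (2) and the last assertion. Clearly (2) implies (3).

An equivalence as in (3) identifies $\Lambda_\Q$ with $K_{\mathrm{num}}(Y,\alpha)_\Q$ and preserves direct summands. Lemma \ref{lem:obstruction} then gives $\dim N_\sigma(v)\le(\rho+2)-2$.
\end{proof}

\begin{rem}
For a primitive $v$ and a general $\sigma_{(\beta,\omega)}$, the remark following the main theorem of \cite{MYY} already indicates how to return from the partner to $X$, by a large twist and a second transform. The transvections $T_k$ are the numerical form of such twists. For $\rho=1$, Theorem \ref{thm:main} shows that the genericity assumed in \cite{MYY} is necessary. For $\rho\ge2$, Theorem \ref{thm:mu} shows that the twisted partner of $X$ in \cite[Thm.~A]{NTT} can be replaced by $X$. That paper also treats twisted, Enriques and bielliptic surfaces, which our main theorem does not.
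\end{rem}

\begin{rem}\label{rem:vertex}
The value $\dim N_\sigma(v)=\rho+1$ occurs on every $X$. Take $\sigma=\sigma_{(0,2H)}$ and $v=-2v(\mathcal O_X)+k\varrho_X$ with $k$ large and odd. Then $v$ is primitive and $\la v^2\ra>0$. Let $D$ run through $0$ and a basis of $H^\perp\cap\NS(X)$. By (F2), $\M_\sigma(v)$ contains
$$
\mathcal O_X(D)[1]\oplus\mathcal O_X(-D)[1]\oplus\C_x^{\oplus(k+(D^2))},
$$
and the summands span a space of dimension $\rho+1$. The stack also contains stable objects, namely the shifts of $\mu$-stable bundles of rank $2$ with $c_1=0$ and $c_2=k$. Such bundles exist by \cite[\S\,5.1]{HL}.
\end{rem}

\begin{rem}
On a wall one cannot always take $\gamma=0$. Let $X$ be a $K3$ surface with $\NS(X)\cong U(2)$, let $\sigma=\sigma_{(0,2H)}$, and let $v=-v(\mathcal O_X)+k\varrho_X$ with $k\ge2$. Then $L:=N_\sigma(v)\cap\Lambda=\Z\oplus\Z\varrho_X$ is unimodular of rank $2=\rho$. Suppose that $\Phi(\M_\sigma(v))=\M_{H'}(u)^{ss}$ for an autoequivalence $\Phi$. As in Lemma \ref{lem:obstruction}, some primitive $x\in\Phi(L)$ has Hilbert polynomial $0$. Then $x\in\NS(X)$, so $\la x,\Lambda\ra\subset2\Z$. This is impossible since $\Phi(L)$ is unimodular.
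\end{rem}

\section{Applications}

\subsection{Keeping the Mukai vector.}

Let $\la v^2\ra>0$, and let $\Gamma_v\subset\Gamma$ be the stabilizer of $v$. By (F3) it is an arithmetic group for the lattice $\Lambda\cap v^\perp$, which has signature $(1,\rho)$. It preserves the component
$$
\mathcal C_v:=\{\xi\in v^\perp\mid-v+\sqrt{-1}\xi\in\mathcal P^+\}
$$
of the positive cone. Put
$$
A_v:=\{a\in\Lambda\setminus\Q v\mid\la a^2\ra\ge-2,\ 0\le\la a,v\ra\le\la v^2\ra\}.
$$
A \emph{numerical chamber} is a connected component of $\mathcal C_v\setminus\bigcup_{a\in A_v}a^\perp$. By Lemma \ref{lem:chambers}, these are open and convex, and they form finitely many $\Gamma_v$-orbits.

We use the following consequence of Ratner theory.

\begin{thm}[Amerik-Verbitsky {\cite[\S\,1.3]{AV}}]\label{thm:AV}
Let $L$ be a lattice of signature $(1,n)$ with $n\ge3$, and let $G$ be an arithmetic subgroup of $SO(L_\R)$. A $G$-invariant set of hyperplanes orthogonal to negative vectors of $L$ either consists of finitely many orbits, or has dense union in the positive cone.
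\end{thm}

\begin{lem}\label{lem:cross}
Let $\rho\ge3$ and $l>0$. There is a constant $r_1$ with the following property. If $\la v^2\ra=2l$ and $|\rk v|>r_1$, then every numerical chamber for $v$ has a $\Gamma_v$-translate which meets $\varrho_X^\perp$.
\end{lem}

\begin{proof}
For a numerical chamber $C$, let $B(v,C)$ be the set of primitive isotropic $w\in\Lambda$ such that $\la v,w\ra\ne0$ and $w^\perp$ meets no $\Gamma_v$-translate of $C$. In $v^\perp$, the hyperplane $w^\perp\cap v^\perp$ is orthogonal to the negative vector $\la v^2\ra w-\la v,w\ra v$. These hyperplanes form a $\Gamma_v$-invariant set which misses $C$. By Theorem \ref{thm:AV} they form finitely many orbits.

Each hyperplane determines the plane $\Q v+\Q w$, which contains only four primitive isotropic vectors. So $|\la v,w\ra|$ is bounded on $B(v,C)$. The bound depends only on the $\Gamma$-orbit of $(v,C)$. There are finitely many such orbits, because the vectors of square $2l$ form finitely many $O(\Lambda)$-orbits \cite[Thm.~6.9]{BH}. Let $r_1\geq0$ be a common bound. If $|\rk v|>r_1$, then $\varrho_X\notin B(v,C)$.
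\end{proof}

\begin{lem}\label{lem:noroot}
If $\la v^2\ra=2l>0$ and $\rk v>l^2+l$, then $\Delta\cap(\Q v+\Q\varrho_X)=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $\delta=(r,c,a)$ lies in this set. We may assume that $r>0$. Since $(c^2)/2-ra=-1$, the vector $(r,c)$ is primitive. Hence $v=k\delta-b\varrho_X$ with integers $k>0$ and $b$, and $l=k(br-k)$. It follows that $k\le l$ and $b\ge1$. Thus $\rk v=kr\le l+k^2\le l+l^2$.
\end{proof}

\begin{thm}\label{thm:v}
Let $\rho\ge3$ and $l>0$. There is a constant $r_0=r_0(X,l)$ with the following property. If $\la v^2\ra=2l$, $\rk v>r_0$, and $\sigma\in\Stab(X)$ is general for $v$, then
$$
\Phi(\M_\sigma(v))=\M_H(gv)^{ss}
$$
for some autoequivalence $\Phi$, some ample divisor $H$ and some $g\in W$.
\end{thm}

\begin{proof}
Put $r_0:=\max\{r_1,l^2+l\}$ and $v':=-v$, so that $\la v',\varrho_X\ra>0$. After a shift we may work with $\M_\sigma(v')$, and we normalize $(\sigma,v')$. By Corollary \ref{cor:deform} (1) we may assume that $\Lambda_\Q\cap\xi^\perp=\Q v$. Then $\Delta\cap\xi^\perp=\emptyset$. The vectors $\eta$ and $v'$ lie in the same component of the positive cone of $\xi^\perp$. By Corollary \ref{cor:deform} (2) we may move $\eta$ along a segment and assume that $\eta=v'$.

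Now $\xi$ lies in a numerical chamber $C$ for $v'$. By Lemma \ref{lem:cross}, after applying an element of $\Gamma_v$ we have $C\cap\varrho_X^\perp\ne\emptyset$. Choose $\xi_1$ very general in this set, so that $\Lambda_\Q\cap\xi_1^\perp=\Q v+\Q\varrho_X$. Let $\xi_t\in C$ be the segment from $\xi$ to $\xi_1$. Since $\Delta\cap v^\perp\subset A_{v'}$, the path $-v'+\sqrt{-1}\xi_t$ lies in $\mathcal P_0^+$. Let $\sigma_t$ be its lift.

Let $a$ be the Mukai vector of a stable factor of a member of $\M_{\sigma_t}(v')$. Then $\la a^2\ra\ge-2$ by Serre duality. Comparing central charges gives $0<\la a,v'\ra\le\la v^2\ra$ and $a\perp\xi_t$. As $\xi_t\in C$, we get $a\in\Q v$. By Corollary \ref{cor:deform} (2) the stack is constant along the path.

By Lemma \ref{lem:noroot}, $\varrho_X$ is admissible for $(\sigma_1,v')$. Proposition \ref{prop:key} (1) and Lemma \ref{lem:twist} complete the proof.
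\end{proof}

On a $K3$ surface with $v$ primitive, every smooth projective $K$-trivial birational model of $M_H(v)$ is of the form $M_\sigma(v)$ with $\sigma$ general \cite[Thm.~1.2]{BM2}. This gives the following.

\begin{cor}
Let $X$ be a $K3$ surface with $\rho\ge3$ and no $(-2)$-curves. Let $v$ be primitive with $\la v^2\ra=2l>0$ and $\rk v>r_0(X,l)$, and let $H$ be general. Then every smooth projective $K$-trivial birational model of $M_H(v)$ is isomorphic to $M_{H'}(v)$ for some polarization $H'$.
\end{cor}

\begin{rem}
Theorem \ref{thm:v} fails for $\rho=1$. There is then only one polarization, while the moduli space may have non-isomorphic birational models. We do not decide the case $\rho=2$, and our $r_0$ is not effective.
\end{rem}

\subsection{Isomorphisms not induced by equivalences.}

In this subsection $K3$ surfaces may be twisted. Lemma \ref{lem:local} is unchanged, and (F2) holds for $(\omega^2)\gg0$ \cite[\S\,3.1]{HMS}. Let $(\sigma,v)$ be a normalized pair on a $K3$ surface, with $v$ primitive and $\la v^2\ra>0$. We recall two facts.

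\begin{itemize}
\item[(a)] $\M_\sigma(v)$ has a projective good moduli space $M$, on which the Bayer-Macr\`\i\ class $\ell_\sigma$ is ample \cite[Cor.~2.5]{NTT}. The closed points of the stack are the polystable objects.

\item[(b)] For a general $\sigma_+$ near $\sigma$, the moduli space $M_+$ is a non-empty projective irreducible symplectic manifold. Determinant line bundles give an isomorphism $\theta:\Lambda\cap v^\perp\to\NS(M_+)$. If $a\in\Lambda\setminus\Q v$ satisfies $\la a^2\ra\ge-2$ and $0\le\la a,v\ra\le\la v^2\ra/2$, then the nef cone lies on one side of $\theta(a^\perp\cap v^\perp)$ \cite[Thms.~2.15, 3.6, 12.1]{BM2}.
\end{itemize}

Lemma \ref{lem:local} gives a morphism $\pi:M_+\to M$, and $\pi^*\ell_\sigma$ is a non-zero multiple of $\theta(\xi)$. The stable objects are the closed points with automorphism group $\C^*$. Let $\overline M\subset M$ be the closure of the stable locus. The rank $p$ of the image of $\Pic(M)\to N^1(\overline M)$ depends only on the abstract stack $\M_\sigma(v)$.

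\begin{prop}\label{prop:picard}
If $\M_\sigma(v)$ contains a stable object, then $p=\rho+2-\dim N_\sigma(v)$.
\end{prop}

\begin{proof}
Put $N:=N_\sigma(v)$. The stable locus is a dense open subset of $M_+$, so $\pi(M_+)=\overline M$. Thus $p$ is the rank of $\pi^*\Pic(M)$.

Let $x\in\Lambda\cap N^\perp$. The automorphism groups of polystable objects act trivially on the determinant line bundle of $x$. So this line bundle descends to $M$ \cite[Thm.~10.3]{Al}, and $p\ge\dim N^\perp$.

Conversely, let $\theta(x)\in\pi^*\Pic(M)$. By (a), the classes $\pi^*\ell_\sigma\pm\epsilon\theta(x)$ are nef for small $\epsilon$. Let $v=\sum_ia_i$ be the decomposition of a properly semi-stable object into stable factors. Non-isomorphic stable objects of the same phase have non-negative Mukai pairing. Since a stable object of class $v$ exists, $\la a_i,v\ra\ge0$ for all $i$. So $\la a_i,v\ra\le\la v^2\ra/2$ for all but at most one $i$. For these $i$, (b) and $\la\xi,a_i\ra=0$ give $\la x,a_i\ra=0$. As $\la x,v\ra=0$, this holds for every $i$. Hence $x\in N^\perp$.
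\end{proof}

\begin{thm}\label{thm:abstract}
Let $X$ be a $K3$ surface, and let $v$ be primitive with $\la v^2\ra>0$. Suppose that $\M_\sigma(v)$ contains a stable object and that $\dim N_\sigma(v)=\rho+1$. Then $\M_\sigma(v)$ is not isomorphic to a moduli stack of Gieseker semi-stable torsion free twisted sheaves on any abelian or $K3$ surface.
\end{thm}

\begin{proof}
Suppose that $\M_\sigma(v)\cong\M':=\M_H^\gamma(u)^{ss}$ on $(Y,\alpha)$, with $\rk u>0$. The stable loci are isomorphic, so $\la u^2\ra=\la v^2\ra$. If $Y$ were abelian, $E\mapsto\det(G^\vee\otimes E)$ would give a non-constant rational map from $M_+$ to an abelian variety. Since $M_+$ is simply connected, $Y$ is a $K3$ surface.

We recall why $\M'[1]=\M_\tau(-u)$ for some $\tau$. Take a rational $(\beta,\omega)$, with $\omega$ a large multiple of $H$, for which $-u$ has phase $1$. Perturb $\sigma_{(\beta,\omega)}$ to $\tau$ so that $\Imag(Z_\tau(a)/Z_\tau(-u))=-\epsilon f_\gamma(a)$ whenever $Z_{(\beta,\omega)}(a)$ is real, with $\epsilon>0$ small. By Lemma \ref{lem:local}, $\M_\tau(-u)$ consists of the $E\in P(1)$ of class $-u$ whose quotients all satisfy $f_\gamma\le0$. As $f_\gamma(\varrho_Y)>0$, this forces $H^0(E)=0$. For $E=F[1]$, the quotients are the objects $F'[1]$, where $F'$ is torsion free of the same slope and $F\to F'$ is surjective outside finitely many points. The condition $f_\gamma(v(F'))\ge0$ for all such $F'$ is the Gieseker semi-stability of $F$.

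Next we show that $u$ is primitive. Write $u=mu_0$ with $u_0$ primitive and $m>0$. By (b) and Lemma \ref{lem:local}, there is a $\tau$-polystable object $F$ of class $-u_0$. The closed point $F^{\oplus m}$ has automorphism group $\prod_iGL_{mk_i}$. So all multiplicities in the corresponding polystable object of $\M_\sigma(v)$ are divisible by $m$. Hence $m=1$.

Proposition \ref{prop:picard} now applies to both stacks. On $X$ it gives $p=1$. On $Y$, together with Lemma \ref{lem:obstruction}, it gives $p\ge2$. This is a contradiction.
\end{proof}

By Remark \ref{rem:vertex}, such pairs $(\sigma,v)$ exist on every untwisted $K3$ surface.

\section{Appendix}

\subsection{Two finiteness statements.}

Both statements are well known. We include the arguments for completeness.

\begin{lem}\label{lem:index}
If $X$ is an abelian surface, then $\Gamma$ has finite index in $O(\Lambda)$.
\end{lem}

\begin{proof}
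Every autoequivalence preserves $\Stab^\dagger(X)$. Let $w\in O(\Lambda)\varrho_X$. It is isotropic and $\la w,\Lambda\ra=\Z$. So the stable semi-homogeneous sheaves with Mukai vector $\pm w$ have a fine moduli space $Y$, which is an abelian surface, and there is an equivalence $\D(Y)\to\D(X)$ sending $\varrho_Y$ to $w$ (\cite{Mu}, \cite{Or}). Only finitely many $Y$ occur \cite{Or}. Hence $\Gamma$ has finitely many orbits on $O(\Lambda)\varrho_X$.

The stabilizer of $w$ in $O(\Lambda)$ is identified with $\NS(Y)\rtimes O(\NS(Y))$. Line bundles induce the first factor. Automorphisms of $Y$ induce a subgroup of finite index in the second, since their action on the ample cone, which is the whole positive cone, has a rational polyhedral fundamental domain \cite{PS}. So $\Gamma$ contains a subgroup of finite index in each stabilizer, and the lemma follows.
\end{proof}

\begin{lem}[cf.\ \cite{MY}]\label{lem:chambers}
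Let $\la v^2\ra>0$. The hyperplanes $a^\perp$, $a\in A_v$, are locally finite in $\mathcal C_v$, and there are finitely many $\Gamma_v$-orbits of numerical chambers.
\end{lem}

\begin{proof}
In $v^\perp$, the hyperplane $a^\perp$ is orthogonal to the integral vector $y=\la v^2\ra a-\la a,v\ra v$. We have $\la y^2\ra\ge-2\la v^2\ra^2-\la v^2\ra^3$. This lower bound gives local finiteness.

By reduction theory \cite[Ch.~II]{AMRT}, there are non-proportional integral vectors $x_1,\dots,x_s$ in the closure of $\mathcal C_v$ which generate a cone $\Pi$ with $\Gamma_v\Pi\supset\mathcal C_v$. It suffices to show that only finitely many $y^\perp$ meet the interior of $\Pi$. For such a $y$ there are $i,j$ with $b:=\la y,x_i\ra>0$ and $c:=-\la y,x_j\ra>0$. The projection of $y$ to the hyperbolic plane $\R x_i+\R x_j$ has square
$$
-\frac{\la x_j^2\ra b^2+2\la x_i,x_j\ra bc+\la x_i^2\ra c^2}{\la x_i,x_j\ra^2-\la x_i^2\ra\la x_j^2\ra},
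$$
and the complement of this plane in $v^\perp$ is negative definite. The lower bound for $\la y^2\ra$ therefore bounds the positive integers $b,c$ and the component of $y$ in the complement. So there are finitely many $y$.
\end{proof}

\end{document}
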